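\documentclass[a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsmath,enumerate,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\bt}{\mathbf t}
\newcommand{\Cone}{\mathrm{Cone}}

\begin{document}
\title{Nonsymmetric Wilson polynomials for arbitrary complex parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Multivariable Wilson polynomials, double affine Hecke algebra, polynomial representation, irreducibility, finite-dimensional quotients, orthogonality relations}

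\begin{abstract}
Groenevelt constructed nonsymmetric multivariable Wilson polynomials in the polynomial representation of a rational double affine Hecke algebra of type $(C_n^\vee,C_n)$, and proved their orthogonality for positive parameters. We treat all complex parameters. We determine exactly when the representation is irreducible, when it has a basis of eigenfunctions, and when the Wilson polynomials form an orthogonal basis. We also compute the smallest dimension of the support of a quotient. This classifies the parameters for which there is a finite-dimensional quotient, or equivalently a finitely supported orthogonality functional. The results on irreducibility and on quotients also hold for Sahi's algebra if $q$ is not a root of unity.
\end{abstract}

\maketitle

\section{Introduction}
Koornwinder polynomials and their nonsymmetric versions are eigenfunctions in the polynomial representation of the double affine Hecke algebra (DAHA) of type $(C_n^\vee,C_n)$, see Noumi \cite{N} and Sahi \cite{S}. For $q\to1$ the symmetric ones turn into Van Diejen's multivariable Wilson polynomials \cite{D}, with parameters $\bt=(a,b,c,d,t)$. Groenevelt \cite{G} found the corresponding degeneration $\cH$ of the DAHA, acting on $\cP=\C[x_1,\ldots,x_n]$, and used it to define nonsymmetric Wilson polynomials. His main result \cite[Theorems 5.8 and 5.11]{G} says that for $a,b,c,d,t>0$ they form an orthogonal basis of $\cP$, with explicit norms, for the weight
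\begin{equation}\label{eq:Delta}
\begin{split}
\Delta(x;\bt)={}&\prod_{j<k}\ \prod_{z=x_j\pm x_k}\frac{\Gamma(t+z)\Gamma(t+1-z)}{\Gamma(z)\Gamma(1-z)}\\
&\times\prod_{j=1}^n\frac{\Gamma(a+x_j)\Gamma(a+1-x_j)\Gamma(b+x_j)\Gamma(b+1-x_j)\Gamma(c\pm x_j)\Gamma(d\pm x_j)}{\Gamma(2x_j)\Gamma(1-2x_j)}
\end{split}
\end{equation}
on $(\mathrm i\R)^n$, where $\Gamma(c\pm x)$ stands for $\Gamma(c+x)\Gamma(c-x)$.

In this paper $\bt$ is an arbitrary point of $\C^5$, and $n\ge2$. Put $(v_1,v_2,v_3,v_4)=(a,b,c,d)$ and
\[
\sigma=a+b+c+d,\qquad v_{12}=a+b+1,\qquad v_{kl}=v_k+v_l\quad\text{for the other pairs }k<l.
\]
Let $r$ be the least positive integer with $rt\in\Z_{<0}$, and $r=\infty$ if there is none. We call $\bt$ \emph{regular} if
\begin{gather}
r=1\quad\text{or}\quad r>n,\tag{R1}\label{R1}\\
v_{kl}+jt\notin\Z_{\le0}\quad\text{for all $k<l$ and $0\le j\le n-1$}.\tag{R2}\label{R2}
\end{gather}
We prove that $\cP$ is irreducible if and only if $\bt$ is regular (Corollary \ref{cor:irr}). These are also exactly the parameters to which the integral against $\Delta$ continues holomorphically, and exactly those for which $\cP$ has a nondegenerate invariant form (Theorem \ref{thm:form}). The Wilson polynomials are an orthogonal basis for such a form if and only if, in addition, $r\neq1$ and $\sigma+jt\notin\Z_{\le0}$ for $0\le j\le2n-2$ (Theorem \ref{thm:orth}). This is the full range of validity of Groenevelt's theorem. For every $\bt$ the integral still gives a nondegenerate form on the unique irreducible submodule of $\cP$ (Theorem \ref{thm:socle}), and we decide whether $\cP$ has a basis of eigenfunctions (Theorem \ref{thm:diag}).

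The irreducibility criterion is one extreme case of our main result, Theorem \ref{thm:main}, which gives for every $\bt$ the least dimension of the support of a nonzero quotient of $\cP$. At the other extreme, $\cP$ has a nonzero finite-dimensional quotient if and only if one of the following holds:
\begin{itemize}
\item $v_{kl}+(n-1)t\in\Z_{\le0}$ for some $k<l$;
\item $v_{kl}+(m-1)t$ and $v_{k'l'}+(n-m-1)t$ both lie in $\Z_{\le0}$, for two disjoint pairs of indices and some $1\le m\le n-1$;
\item $nt\in\Z_{<0}$, and \eqref{R2} fails.
\end{itemize}
The same list classifies the parameters that admit a finitely supported orthogonality functional (Theorem \ref{thm:discrete}). The first case corresponds to the truncation of Van Diejen and Stokman \cite{DS} that leads to $q$-Racah polynomials.

The closest earlier work is Kasatani's \cite{Ka} on Sahi's algebra. He lists hypersurfaces outside which the polynomial representation is irreducible and has a basis of eigenfunctions, and he analyses the representation at the generic point of each hypersurface. Our hyperplanes are the additive counterparts of his, so the list itself is not new. What we add is the treatment of all points, however many hyperplanes pass through them. This matters for the answers: the last two families above have codimension two, and a basis of eigenfunctions can exist at special points of a hyperplane without existing at its generic point. Theorem \ref{thm:q} removes Kasatani's genericity assumption from the irreducibility criterion for Sahi's algebra itself, for $q$ not a root of unity. Irreducibility for reduced root systems was studied by Cherednik \cite{Ch}, finite-dimensional modules in rank one by Oblomkov and Stoica \cite{OS}, and orthogonality of Koornwinder polynomials with four generic complex parameters by Stokman \cite{St}. For rational Cherednik algebras the counterparts of Theorem \ref{thm:main} are due to Varagnolo and Vasserot \cite{VV} and Etingof \cite{E}, and an integral form on the minimal submodule appears in Etingof and Stoica \cite{ES}.

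The proof of Theorem \ref{thm:main} adapts the method of convolution algebras and homogeneous affine Springer fibres \cite{CG}, \cite{VV}, \cite{OY}, which has been developed for Coulomb branches in \cite{W} and \cite{HKW}. We apply it to the representation $\Lambda^2E\oplus E^{\oplus4}$ of $\mathrm{Sp}(E)$. This choice is suggested by Kato's work \cite{Kt} on affine Hecke algebras of type $C$, and by the gauge theory associated with type $(C_n^\vee,C_n)$, see Yoshida \cite{Y}. We use no results from these papers; what we need is proved directly on finite-dimensional flag varieties. We do not determine all composition factors of $\cP$.

In section \ref{sec:prelim} we recall the necessary facts from \cite{G}. Section \ref{sec:quot} contains the main theorem and its proof. Orthogonality relations are the subject of section \ref{sec:orth}, and section \ref{sec:q} deals with Sahi's algebra.

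\section{The polynomial representation}\label{sec:prelim}
In this section we fix notation and state the results that we take from \cite{G}. Intervals $[m,m']$ consist of integers.

\subsection{Difference-reflection operators}
Let $\cR$ be the set of affine functions $\pm x_i\pm x_j+m$ ($i<j$) and $\pm2x_i+m$, with $m\in\Z$. The simple roots are
\[
\alpha_0=1-2x_1,\qquad\alpha_i=x_i-x_{i+1}\quad(i\in[1,n-1]),\qquad\alpha_n=2x_n.
\]
The alcove $\cA\subset\R^n$ is the set where all $\alpha_i$ are positive, and $\cR^+=-\cR^-$ consists of the roots that are positive on $\cA$. The reflections $s_i$ in the $\alpha_i$ generate $W=W_0\ltimes\Z^n$, where $W_0$ is the group of signed permutations. We write $\ell$ for the length function, $(wf)(x)=f(w^{-1}x)$, and $\bar h$ for the linear part of an affine function $h$. The root $\pm2x_i+m$ lies in $W\alpha_n$ for even $m$ and in $W\alpha_0$ for odd $m$. All other roots lie in $W\alpha_1$.

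Put $(\varepsilon_1,\ldots,\varepsilon_4)=(0,0,\frac12,\frac12)$ and $\tilde v_k=v_k-\varepsilon_k$, and define
\[
\kappa_\alpha=\begin{cases}
t+\alpha,&\alpha\in W\alpha_1,\\
(\tilde v_1+\frac12\alpha)(\tilde v_2+\frac12\alpha),&\alpha\in W\alpha_n,\\
(\tilde v_3+\frac12\alpha)(\tilde v_4+\frac12\alpha),&\alpha\in W\alpha_0.
\end{cases}
\]
For $y\in\C^n$ we write $\kappa_\alpha=\kappa^0_{\alpha,y}\kappa'_{\alpha,y}$, where $\kappa^0_{\alpha,y}$ is the product of the displayed linear factors that vanish at $y$. A subscript $\alpha_i$ is abbreviated to $i$. Define $t_0,u_0,t_n,u_n$ by
\[
(\tilde v_1,\tilde v_2,\tilde v_3,\tilde v_4)=(t_n+u_n,\ t_n-u_n,\ t_0+u_0,\ t_0-u_0).
\]
With $\chi_0=t_0$, $\chi_n=t_n$ and $\chi_i=1$ otherwise, we set
\[
\partial_i=\alpha_i^{-1}(1-s_i),\qquad D_i=\kappa_i\partial_i,\qquad T_i=\chi_i-D_i,\qquad i\in[0,n].
\]
The rational DAHA $\cH$ is the algebra of operators on $\cP$ generated by the $T_i$ and the multiplications by the $x_j$, see \cite[Propositions 4.1 and 4.3]{G}. So a submodule of $\cP$ is an ideal that is stable under all $D_i$.

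\subsection{Nonsymmetric Wilson polynomials}
For $j\in[1,n]$ let
\[
Y_j=T_j\cdots T_n\cdots T_j+T_{j-1}\cdots T_0\cdots T_{j-1}+t\sum_{k=j+1}^nT_j\cdots T_{k-1}\cdots T_j,
\]
where each word is a palindrome with consecutive indices. Put
\[
T_0'=-T_1\cdots T_{n-1}(x_n+T_n)T_{n-1}\cdots T_1,\qquad T_i'=T_i\quad(i\in[1,n]),
\]
and $Z_i=\alpha_i(-Y)$, $S_i=[T_i',Z_i]$ for $i\in[0,n]$. Let $\rho_0=u_n^2-u_0^2$, $\rho_n=t_n^2-t_0^2$, and $\rho_i=t$ otherwise. We say that $f$ has \emph{weight} $y\in\C^n$ if $Y_jf=-y_jf$ for all $j$. The constant $1$ has weight $y^0$, where $y^0_j=-t_0-t_n-(n-j)t$.

Let $W^0$ be the set of shortest representatives of $W/W_0$, and $|w|=\sum_j|w(0)_j|$. Let $\cP_{(m)}$ be the span of the monomials $x^\mu$ with $\sum_j\lceil\mu_j/2\rceil\le m$. The next proposition collects the relations of \cite[Section 3]{G}, \cite[Lemma 4.5]{G}, and \cite[Theorems 4.11 and 4.12]{G} together with the statement on $\cP_{(m)}$ obtained in the proof of the latter.

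\begin{prop}\label{prop:G}\leavevmode
\begin{enumerate}[(i)]
\item The $Y_j$ commute, and together with the $T_i'$ they generate $\cH$. If $s_if=f$, then $T_i'$ commutes with $f(-Y)$. Moreover, $T_i'Z_i+Z_iT_i'$ equals $-2\rho_i$ for $i\in[1,n-1]$, and $-2\rho_i-\frac12Z_i^2$ for $i=0,n$.
\item The $S_i$ satisfy the braid relations of $W$, $S_if(-Y)=(s_if)(-Y)S_i$, and $S_i^2=q_i(Z_i)$. Here $q_i(z)=4(t^2-z^2)$ for $i\in[1,n-1]$, and, with products over the four choices of signs,
\[
q_0(z)=4\prod(\tfrac12z\pm u_n\pm u_0),\qquad q_n(z)=4\prod(\tfrac12z\pm t_n\pm t_0).
\]
\item For a reduced expression $w=s_{i_1}\cdots s_{i_k}\in W^0$ put $P_w=S_{i_1}\cdots S_{i_k}1$. This polynomial has weight $wy^0$. For generic $\bt$ the $P_w$ with $|w|\le m$ are a basis of $\cP_{(m)}$.
\end{enumerate}
\end{prop}

Up to sign, the $P_w$ are the nonsymmetric Wilson polynomials of \cite{G}. All operators depend polynomially on $\bt$. Hence for \emph{every} $\bt$ the space $\cP_{(m)}$ is $Y$-stable, and its generalized weights, with multiplicities, are the $wy^0$ with $w\in W^0$, $|w|\le m$. Stabilizers in $W$ are finite, so $\cP$ is a direct sum of finite-dimensional generalized weight spaces.

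If $\lambda$ is the partition in the $W_0$-orbit of $w(0)$, then $wy^0\in W_0(y^0-\lambda)$, see \cite[Lemma 4.7]{G}. So $L=\sum_j\big(Y_j^2-(y_j^0)^2\big)$ acts on $P_w$ by
\begin{equation}\label{eq:Lw}
L_w=\sum_{j=1}^n\lambda_j\big(\lambda_j+\sigma-1+2(n-j)t\big).
\end{equation}

\subsection{Invariant forms}
A symmetric bilinear form on a submodule of $\cP$ is \emph{invariant} if all $x_j$ and $T_i$ are symmetric for it. Then the $Y_j$ and $T_i'$ are symmetric, the $S_i$ are skew-symmetric, and the radical is a submodule. A linear functional $\Psi$ on $\cP$ is \emph{invariant} if $\Psi\circ D_i=0$ for all $i$. Since $gD_if-fD_ig=D_i(f\,s_ig)$, the invariant forms on $\cP$ are exactly the forms $\Psi(fg)$ with $\Psi$ invariant.

\begin{lem}\label{lem:form}
A nonzero submodule $I\subset\cP$ with a nondegenerate invariant form is irreducible, and every invariant form on $I$ is a multiple of the given one.
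\end{lem}
\begin{proof}
The generalized weight spaces of $I$ are finite-dimensional and mutually orthogonal. So if $J\subsetneq I$ is a submodule, some nonzero $g\in I$ is orthogonal to $J$. For $f\in J$ and $h\in I$ we get $\langle fg,h\rangle=\langle g,fh\rangle=0$. Hence $fg=0$, and $J=0$. Given a second invariant form, subtract a multiple of the first so that the difference is degenerate on one generalized weight space. The radical of the difference is then a nonzero submodule, so it equals $I$.
\end{proof}

When all five parameters have positive real part, we put
\[
\Phi_\bt(f)=\frac1{(2\pi\mathrm i)^n}\int_{(\mathrm i\R)^n}f(x)\Delta(x;\bt)\,dx_1\cdots dx_n.
\]
By Stirling's formula this is holomorphic in $\bt$. The function $\kappa_i\Delta/\alpha_i$ is $s_i$-invariant, and $\Phi_\bt$ is an invariant functional. This is \cite[Lemma 5.7]{G} and its proof for positive parameters, and it extends by analyticity. We also have
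\begin{equation}\label{eq:Gus}
\Phi_\bt(1)=\prod_{j=1}^n\frac{\Gamma(1+jt)}{\Gamma(1+t)}\,\frac{\prod_{k<l}\Gamma(v_{kl}+(j-1)t)}{\Gamma(\sigma+(n+j-2)t)}.
\end{equation}
Indeed, by \cite[Lemma 6.4]{G} the left hand side is Gustafson's integral \cite{Gu}, whose value is
\[
2^nn!\prod_{j=1}^n\frac{\Gamma(jt)\prod_{k<l}\Gamma(v_k+v_l+(j-1)t)}{\Gamma(t)\Gamma(\sigma+(n+j-2)t)},
\]
times a product that telescopes to $2^{-n}\prod_{j=1}^n(a+b+(j-1)t)$.

\section{Quotients of the polynomial representation}\label{sec:quot}
In this section we determine how small the zero set $V(I)\subset\C^n$ of a proper submodule $I$ can be. For $m\ge0$ let $\tau(m)$ be the least number of parts in a partition of $m$ into parts $1$ and $r$. Thus $\tau(m)=m-(r-1)\lfloor m/r\rfloor$, and $\tau(m)=m$ if $r=\infty$.

\begin{Def}
An integer $m\ge0$ is \emph{admissible} for $\bt$ if at least one of the following holds.
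\begin{enumerate}
\item[(A1)] There are decompositions $\{1,2,3,4\}=\{k,l\}\cup\{k',l'\}$ and $m=m_1+m_2$, with $m_1,m_2\ge0$, such that $v_{kl}+(m_1-1)t\in\Z_{\le0}$ if $m_1>0$, and $v_{k'l'}+(m_2-1)t\in\Z_{\le0}$ if $m_2>0$.
\item[(A2)] $mt\in\Z_{<0}$, and $v_{kl}+jt\in\Z_{\le0}$ for some $k<l$ and $j\in[0,m-1]$.
\end{enumerate}
\end{Def}
Note that $0$ is always admissible.

\begin{thm}\label{thm:main}
For every $\bt\in\C^5$,
\[
\min\{\dim V(I)\mid I\subsetneq\cP\text{ a submodule}\}=\min\{\tau(n-m)\mid m\in[0,n]\text{ admissible}\}.
\]
\end{thm}

\begin{cor}\label{cor:irr}
The module $\cP$ is irreducible if and only if $\bt$ is regular. It has a nonzero finite-dimensional quotient if and only if $n$ is admissible.
\end{cor}
\begin{proof}
These are the cases where the minimum is $n$, respectively $0$. Condition \eqref{R1} says that $\tau(n)=n$, and \eqref{R2} says that no $m\in[1,n]$ is admissible.
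\end{proof}

The rest of this section is devoted to the proof of the theorem. For $\xi\in\C^n$ let
\[
I_\xi=\{f\in\cP\mid(Hf)(\xi)=0\text{ for all }H\in\cH\}.
\]
This is the largest submodule vanishing at $\xi$. Every proper submodule lies in some $I_\xi$, so we have to minimize $\dim V(I_\xi)$.

\subsection{A symplectic model}
Fix $\xi$, and put $x_{-i}=-x_i$, $\xi_{-i}=-\xi_i$. Let $(E,\omega)$ be the symplectic space with symplectic basis $e_{\pm1},\ldots,e_{\pm n}$, where $\omega(e_i,e_{-i})=1$ for $i>0$. We grade $E$ by $\C/\Z$, giving $e_i$ the degree $\xi_i$. The subgroup $G\subset\mathrm{Sp}(E)$ preserving the grading is a product of general linear and symplectic groups. Its diagonal torus $\mathbb T$ acts on $e_i$ with weight $x_i$. The roots of $G$ are the $\bar\alpha$ with $\alpha\in\cR$, $\alpha(\xi)=0$, and taking linear parts identifies the stabilizer $W_\xi$ with the Weyl group of $G$.

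We identify $\Lambda^2E$ with the space of self-adjoint endomorphisms of $E$ by
\[
(e\wedge e')(u)=\omega(u,e')e-\omega(u,e)e'.
\]
Let $N$ be the $G$-module of all $\nu=(A,p_1,p_2,p_3,p_4)$, where $A\in\Lambda^2E$ is homogeneous of degree $-t$ and $p_k\in E$ is homogeneous of degree $-v_k$. It has a basis consisting of vectors $e_i\wedge e_j$ and of vectors $e_i$ in the four copies of $E$. The \emph{height} of a basis vector is the affine function $h$ whose linear part is its $\mathbb T$-weight, normalized by
\begin{equation}\label{eq:height}
h(\xi)=-t\ \text{ in }\Lambda^2E,\qquad h(\xi)=-\tilde v_k\ \text{ in the $k$th copy of }E.
\end{equation}
Its constant term lies in $\Z$, respectively $\varepsilon_k+\Z$. So a nonconstant height is a root or half a root. If $\alpha(\xi)=0$, the root vector for $\bar\alpha$ sends a basis vector of height $h$ to a combination of basis vectors of height $h+\alpha$.

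For $\eta\in\R^n$ let $N_\eta$ be spanned by the basis vectors with $h(\eta)>0$. Let $G_\eta\supset\mathbb T$ be the connected subgroup of $G$ whose roots are the $\bar\alpha$ with $\alpha(\xi)=0$ and $\alpha(\eta)\ge0$. It is parabolic, because the roots vanishing at $\xi$ have a common zero in $\R^n$, namely any fixed point of the finite group $W_\xi$. The space $N_\eta$ is $G_\eta$-stable, so $GN_\eta$ is closed. There are only finitely many different $N_\eta$. For $\eta\in w\cA$ both objects depend only on $w$, and we write $N_w$ and $B_w$; the latter is a Borel subgroup. If $\dot u\in G$ represents $u\in W_\xi$, then $N_{uw}=\dot uN_w$ and $B_{uw}=\dot uB_w\dot u^{-1}$.

\begin{rem}\label{rem:base}
The linear part of $w$ identifies the model for $w^{-1}\xi$ with the model for $\xi$. A height $h$ for $\xi$ becomes the height $w^{-1}h$ for $w^{-1}\xi$, and $N_{ww'}$ becomes $N_{w'}$.
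\end{rem}

Let $\cB$ be the variety of Borel subgroups of $G$. We use Chow groups with complex coefficients, see \cite{F}. For $y=w^{-1}\xi$ we define the vector bundle $\cN_y=G\times^{B_w}N_w\subset\cB\times N$, and the algebra homomorphism $\theta_y:\cP\to CH^*(\cB)$ given on affine functions by
\[
\theta_y(h)=h(y)+c_1\big(G\times^{B_w}\C_{\overline{wh}}\big).
\]
Both depend only on $y$, not on $w$. The map $\theta_y$ is onto, since $CH^*(\cB)$ is generated by such Chern classes. It kills $\mathfrak m_y^{1+\dim\cB}$, where $\mathfrak m_y$ is the maximal ideal of $y$. So it extends to germs of holomorphic functions at $y$.

Let $i\in[0,n]$, and let $\eta$ be an interior point of the common face of $w\cA$ and $ws_i\cA$. Then $N_\eta=N_w\cap N_{ws_i}$, and we put $\cN_y^i=G\times^{B_w}N_\eta\subset\cN_y$.

\begin{lem}\label{lem:wall}
The top Chern class of $\cN_y/\cN_y^i$ is $\theta_y(\kappa^0_{i,y})$. Furthermore:
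\begin{enumerate}[(a)]
\item If $\alpha_i(y)\ne0$, then $B_{ws_i}=B_w$, $\cN^i_{s_iy}=\cN_y^i$ and $\theta_{s_iy}(f)=\theta_y(s_if)$.
\item If $\alpha_i(y)=0$, then $\pi:\cB\to G/G_\eta$ is a $\mathbb P^1$-bundle, $\cN_y^i$ is pulled back along $\pi$, and $\pi^*\pi_*\theta_y(f)=-\theta_y(\partial_if)$.
\end{enumerate}
\end{lem}
\begin{proof}
A basis of $N_w/N_\eta$ is formed by the basis vectors with height $w\alpha_i$ if $i\in[1,n-1]$, and with height $\frac12w\alpha_i$ if $i=0,n$. Since $(w\alpha_i)(\xi)=\alpha_i(y)$, by \eqref{eq:height} they correspond to the factors of $\kappa_i$ that vanish at $y$. The images of these factors under $\theta_y$ are the Chern roots of $\cN_y/\cN_y^i$.

The only roots vanishing at $\eta$ are $\pm w\alpha_i$. In case (a) they do not vanish at $\xi$, so $B_w=G_\eta=B_{ws_i}$, and the claims follow from the definitions. In case (b), $G_\eta$ is the minimal parabolic subgroup for the simple root $\overline{w\alpha_i}$ of $B_w$, and it stabilizes $N_\eta$. The last identity is the classical description of $\pi^*\pi_*$ as a divided difference \cite{De}. The sign is fixed by the fact that the relative tangent bundle has first Chern class $-\theta_y(\alpha_i)$.
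\end{proof}

\subsection{The zero set of $I_\xi$}
\begin{prop}\label{prop:supp}
$V(I_\xi)$ is the Zariski closure of $\Omega=\{w^{-1}\xi\mid w\in W,\ N_1\subset GN_w\}$.
\end{prop}
\begin{proof}
For $y\in W\xi$ put $X_y=\cN_y\cap(\cB\times N_1)$. The image of $\zeta\in CH_*(X_y)$ in $CH_*(\cB\times N_1)$ equals $\bar\zeta\times[N_1]$ for a unique $\bar\zeta\in CH_*(\cB)$. We define
\[
\varphi_\zeta(f)=\int_\cB\theta_y(f)\cap\bar\zeta,\qquad f\in\cP.
\]
Let $\cM_y$ be the space of these functionals, and $\cM=\sum_y\cM_y$. We will show that $\cM=\mathrm{ev}_\xi\circ\cH$, where $\mathrm{ev}_\xi$ is evaluation at $\xi$.

\emph{Step 1: cells.} For $w^{-1}\xi=y$ let $O_w\subset\cB$ be the $B_1$-orbit of $B_w$. For fixed $y$ these are all the Schubert cells, each occurring once. The part $C_w$ of $X_y$ above $O_w$ is a $B_1$-homogeneous vector bundle with fibre $N_1\cap N_w$, hence an affine space. The cells in the closure of $O_w$ are reached by steps $w'\to s_\alpha w'$, where $\alpha(\xi)=0$ and $\alpha$ separates $\cA$ from $w'\cA$. Such a step lowers the length in $W$. Therefore the union of the cells $C_w\subset X_y$ with $\ell(w)\le m$ is closed, and its Chow group is spanned by the classes $[\overline{C_w}]$ of these cells, see \cite[Example 1.9.1]{F}. We have $C_1=\{B_1\}\times N_1$, which gives the functional $\mathrm{ev}_\xi$.

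\emph{Step 2: the action of $\cH$.} The subscheme $X_y^i=\cN_y^i\cap(\cB\times N_1)$ is the zero scheme of the tautological section of $\cN_y/\cN_y^i$ on $X_y$. The localized top Chern class \cite[Section 14.1]{F} sends $\zeta$ to a class $\zeta^!\in CH_*(X_y^i)$ whose image in $CH_*(X_y)$ is $\theta_y(\kappa_{i,y}^0)\cap\zeta$. In case (a) of Lemma \ref{lem:wall} let $K_i\zeta$ be the image of $\zeta^!$ in $CH_*(X_{s_iy})$. In case (b), $X_y^i$ is a $\mathbb P^1$-bundle over its image in $G/G_\eta\times N_1$, and we let $K_i\zeta$ be the image of $\pi^*\pi_*\zeta^!$ in $CH_*(X_y)$. The lemma and the projection formula give
\begin{equation}\label{eq:K}
\varphi_{K_i\zeta}(f)=\begin{cases}\varphi_\zeta(\kappa^0_{i,y}\,s_if)&\text{in case (a)},\\
-\varphi_\zeta(\kappa^0_{i,y}\,\partial_if)&\text{in case (b)}.\end{cases}
\end{equation}
For a germ $g$ at $y$, the functional $f\mapsto\varphi_\zeta(gf)$ belongs to the class $\theta_y(g)\cap\zeta$, and it does not change if $g$ is replaced by a Taylor polynomial of high degree. Now $\kappa'_{i,y}$ is invertible at $y$, and so is $\alpha_i$ in case (a). Hence \eqref{eq:K} shows that $\varphi_\zeta\circ D_i\in\cM$, so that $\cM\circ\cH\subset\cM$. Since $\kappa_is_i=\kappa_i-\alpha_iD_i\in\cH$, it also shows that $\varphi_{K_i\zeta}\in\varphi_\zeta\circ\cH$.

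\emph{Step 3: generation.} Suppose that $\ell(ws_i)=\ell(w)+1$. We claim that
\begin{equation}\label{eq:tri}
K_i[\overline{C_w}]\in[\overline{C_{ws_i}}]+\sum_{\ell(w')\le\ell(w)}\C\,[\overline{C_{w'}}],
\end{equation}
where the sum is over cells of $X_{s_iy}$. The root $w\alpha_i$ is positive on $\cA$. So $N_1\cap N_w\to N_w/N_\eta$ is onto, with kernel $N_1\cap N_\eta=N_1\cap N_{ws_i}$. The tautological section is therefore transversal to zero on $C_w$, and its zero set $C'$ is the bundle over $O_w$ with fibre $N_1\cap N_{ws_i}$. Thus $[\overline{C_w}]^!$ is the sum of $[\overline{C'}]$ and a class supported above cells $O_{w''}$ with $w''\in W_\xi w$, $\ell(w'')<\ell(w)$.

In case (a) we have $C'=C_{ws_i}$ and $O_{w''}=O_{w''s_i}$, which gives \eqref{eq:tri}. In case (b), $\overline{w\alpha_i}$ is a root of both $B_1$ and $B_w$. So $\pi$ is injective on $O_w$, and $O_{ws_i}$ is dense in $\pi^{-1}\pi(O_w)$. Hence $\pi^*\pi_*[\overline{C'}]=[\overline{C_{ws_i}}]$. As $\pi^{-1}\pi(O_{w''})=O_{w''}\cup O_{w''s_i}$, we again obtain \eqref{eq:tri}. By induction on the length, the functionals of all cells lie in $\mathrm{ev}_\xi\circ\cH$. So $\cM=\mathrm{ev}_\xi\circ\cH$.

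\emph{Step 4: nonvanishing.} We have $y\in\Omega$ exactly when the proper map $X_y\to N_1$ is onto. If it misses a point $\nu$, then restriction to $\cB\times\{\nu\}$ shows that every $\bar\zeta$ is zero. If it is onto, let $\zeta$ be the class of an irreducible component that dominates $N_1$. Then $\bar\zeta$ is the class of a general fibre. This is a nonzero effective cycle, so it has positive degree for an ample class. Hence $\cM_y\neq0$ if and only if $y\in\Omega$.

Finally, $I_\xi$ is the common kernel of $\cM$. The common kernel of $\cM_y$ is an ideal that contains $\mathfrak m_y^{1+\dim\cB}$, and it is proper exactly for $y\in\Omega$. So $I_\xi$ vanishes on $\Omega$, and $f^{1+\dim\cB}\in I_\xi$ whenever $f$ vanishes on $\Omega$.
\end{proof}

For $\nu\in N_1$ put $\Omega(\nu)=\{w^{-1}\xi\mid\nu\in GN_w\}$. There are finitely many sets $GN_w$, and they are closed. Therefore
\begin{equation}\label{eq:Omega}
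\Omega\subset\Omega(\nu)\ \text{ for all }\nu\in N_1,\qquad\Omega=\Omega(\nu)\ \text{ for general }\nu\in N_1.
\end{equation}

\subsection{Degenerations}
A \emph{degeneration} of $\nu$ is a pair $(\mathbb S,\nu_0)$, where $\mathbb S\subset G$ is a torus that fixes $\nu_0$, and $\nu_0=\lim_{\epsilon\to0}\lambda(\epsilon)\nu$ for some one-parameter subgroup $\lambda$ of $\mathbb S$, possibly trivial.

\begin{lem}\label{lem:dim}
For $\nu\in N_1$ the dimension of the Zariski closure of $\Omega(\nu)$ is the maximum of $\dim\mathbb S$ over all degenerations of $\nu$.
\end{lem}
\begin{proof}
For $\nu'\in N$ let $\Cone(\nu')\subset\R^n$ be the rational cone on which the weights of all basis vectors occurring in $\nu'$ are nonnegative. We show that both numbers equal $\delta=\max_{g\in G}\dim\Cone(g\nu)$.

Let $\lambda$ be a lattice point in the relative interior of $\Cone(g\nu)$. The weights occurring in $\lim\lambda(\epsilon)g\nu$ vanish on the span of the cone, so the subtorus belonging to that span fixes the limit. Conjugating by $g^{-1}$ gives a degeneration of $\nu$. Conversely, given a degeneration, choose $g$ with $g\mathbb Sg^{-1}\subset\mathbb T$. All real cocharacters of this torus that are close to $g\lambda g^{-1}$ lie in $\Cone(g\nu)$. So $\max\dim\mathbb S=\delta$.

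Write $w(x)=w_0x+\lambda$ with $w_0\in W_0$, $\lambda\in\Z^n$, so that $w^{-1}\xi=w_0^{-1}(\xi-\lambda)$. If $g\nu\in N_w$, then the values at $\lambda$ of the weights occurring in $g\nu$ are bounded below, independently of $w$. So $\lambda$ lies within bounded distance of $\Cone(g\nu)$, and hence in one of finitely many translates of the span of this cone. There are finitely many cones, so $\dim\overline{\Omega(\nu)}\le\delta$.

For the opposite inequality choose $g$, and a Borel subgroup $B'\supset\mathbb T$ of $G$ whose closed Weyl chamber meets $\Cone(g\nu)$ in a cone of dimension $\delta$. The basis vectors whose weights are nonnegative on this intersection span a $B'$-stable subspace that contains $g\nu$. Write $g=b'\dot ub_1$ with $b'\in B'$, $u\in W_\xi$, $b_1\in B_1$. Then $\dot ub_1\nu$ lies in the same subspace, so $\dim\Cone(b_1\nu)=\delta$. Also $b_1\nu\in N_1$. If $w$ is the translation by a lattice point $\lambda\in\Cone(b_1\nu)$, then $b_1\nu\in N_w$, so $\xi-\lambda\in\Omega(\nu)$. These lattice points are Zariski dense in the span of the cone.
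\end{proof}

The parameters enter through the following lemma.

\begin{lem}\label{lem:inv}
Let $(A,p_1,\ldots,p_4)$ lie in the closure of the $G$-orbit of a point of $N_1$. If $\mathrm{tr}\,A^j\ne0$ with $j\ge1$, then $jt\in\Z_{<0}$. If $\omega(A^jp_k,p_l)\ne0$ with $j\ge0$ and $k<l$, then $v_{kl}+jt\in\Z_{\le0}$.
\end{lem}
\begin{proof}
Both functions are $G$-invariant, so we may assume that the point lies in $N_1$. Each of their monomials has $\mathbb T$-weight zero, so the heights of its factors add up to a constant $h_0$. If the monomial does not vanish at the point, then all these heights are positive on $\cA$, so $h_0>0$. Evaluating at $\xi$ gives $h_0=-jt\in\Z$ in the first case. In the second case it gives
\[
h_0=-(\tilde v_k+\tilde v_l+jt)\in\varepsilon_k+\varepsilon_l+\Z.
\]
The least positive element of this coset is $v_{kl}-\tilde v_k-\tilde v_l$, and the claim follows.
\end{proof}
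In particular, if $A$ is not nilpotent then $r<\infty$. When $r$ is finite, it is the order of $t$ in $\C/\Z$.

\subsection{Proof of Theorem \ref{thm:main}}
For a torus $\mathbb S\subset G$ we use the weight decomposition
\[
E=E^0\oplus\bigoplus_{\{\pm\psi\}}(E^\psi\oplus E^{-\psi}),
\]
where the sum is over pairs of opposite nonzero weights. If $\mathbb S$ fixes $(A,p_1,\ldots,p_4)$, then all weight spaces are graded and $A$-stable, and $p_k\in E^0$. The theorem is the combination of the next two lemmas.

\begin{lem}
For every $\xi$ there is an admissible $m\in[0,n]$ with $\dim V(I_\xi)\ge\tau(n-m)$.
\end{lem}
\begin{proof}
Take a general $\nu\in N_1$ and a degeneration $(\mathbb S,\nu_0)$ with $\dim\mathbb S$ maximal, and write $\nu_0=(A,p_1,\ldots,p_4)$. By Proposition \ref{prop:supp}, \eqref{eq:Omega} and Lemma \ref{lem:dim} we have $\dim V(I_\xi)=\dim\mathbb S$. Put $2m=\dim E^0$.

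Let $U\neq0$ be a graded, $A$-stable, isotropic subspace of a weight space of $\mathbb S$, orthogonal to all $p_k$. Choose a graded isotropic subspace $U'$ of the opposite weight space that is dual to $U$. Let $\mu$ be the one-parameter subgroup of $G$ with weights $1,0,-1$ on $U$, $(U+U')^\perp$, $U'$. It commutes with $\mathbb S$. The limit $\lim\mu(\epsilon)\nu_0$ exists, because $A$ preserves the flag $U\subset U^\perp$ and $p_k\in U^\perp$. This limit equals $\lim\lambda(\epsilon)^M\mu(\epsilon)\nu$ for large $M$, and it is fixed by $\mathbb S$ and $\mu$. By maximality $\mu$ takes its values in $\mathbb S$. It follows that $U=E^\psi$ for some $\psi\ne0$.

This has three consequences. First, taking $U=E^\psi$ we see that $\dim\mathbb S$ is at least the number of pairs $\pm\psi$. Second, $E^\psi$ has no proper nonzero graded $A$-stable subspace. If $A$ is singular on $E^\psi$, this forces $\dim E^\psi=1$. Otherwise $r<\infty$, and for a homogeneous eigenvector $u\in E^\psi$ of $A^r$ the vectors $u,Au,\ldots,A^{r-1}u$ form a basis of $E^\psi$. So every $E^\psi$ has dimension $1$ or $r$, and
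\[
\dim\mathbb S\ge\tau(n-m).
\]
Third, the $p_k$ generate $E^0$ as a $\C[A]$-module. If not, some nonzero homogeneous $u\in E^0$ would be orthogonal to all $A^jp_k$. The space $U=\C[A]u$ is isotropic, since $\omega(A^ju,u)=\omega(u,A^ju)=-\omega(A^ju,u)$. This contradicts the previous paragraph.

It remains to prove that $m$ is admissible. Assume $m>0$ and restrict $A$ to $E^0$. The Pfaffian of the skew form $\omega((z-A)\cdot,\cdot)$ is a nonzero multiple of a monic polynomial $\phi(z)=\sum_{i=0}^m\phi_iz^{m-i}$ with $\phi(z)^2=\det(z-A)$. We claim that
\begin{equation}\label{eq:phi}
\phi_i\neq0,\ i>0\quad\Longrightarrow\quad it\in\Z_{<0}.
\end{equation}
Indeed, in this situation $A$ is not nilpotent, so $r<\infty$. By the grading, the trace of $A^j$ on $E^0$ vanishes unless $r\mid j$. Newton's identities then give $r\mid i$.

Consider the skew matrix with entries
\[
F_{kl}(z)=\omega\big((z-A)^{-1}p_k,p_l\big)=\sum_{j\ge0}\omega(A^jp_k,p_l)z^{-j-1}.
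\]
For $J\subset[1,4]$ and $\gamma\in\C^J$ put $p(\gamma)=\sum_{k\in J}\gamma_kp_k$, and define a skew form on $E^0\oplus\C^J$ by
\[
\omega_z\big((u,\gamma),(u',\gamma')\big)=\omega((z-A)u,u')+\omega(p(\gamma),u')+\omega(u,p(\gamma')).
\]
If $|J|$ is even, eliminating the mixed terms shows that the Pfaffian of $\omega_z$ is a nonzero constant times $\phi(z)\,\mathrm{Pf}\,F_J(z)$, where $F_J=(F_{kl})_{k,l\in J}$. So this product is a polynomial.

Now choose $J$ such that the $p_k$, $k\in J$, give a basis of $E^0/AE^0$. If $(u,\gamma)$ lies in the radical of $\omega_0$, then $Au=p(\gamma)$, so $\gamma=0$ and $Au=0$. Then $u$ is orthogonal to $AE^0$ and to the $p_k$, $k\in J$, so $u=0$. Hence $|J|$ is even, and $\phi\,\mathrm{Pf}\,F_J$ has a nonzero constant term. We compute that term from the expansions at $z=\infty$.

If $J$ is empty, then $\phi_m\ne0$, so $mt\in\Z_{<0}$. Some $F_{kl}$ is nonzero, since the $p_k$ generate the symplectic space $E^0$. As $\phi F_{kl}$ is a polynomial, the leading term $z^{-j-1}$ of $F_{kl}$ has $j\le m-1$. By Lemma \ref{lem:inv} condition (A2) holds.

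Otherwise $\mathrm{Pf}\,F_J$ is some $F_{kl}$, or it is $F_{12}F_{34}-F_{13}F_{24}+F_{14}F_{23}$. A nonzero contribution to the constant term gives $m=i+m_1+m_2$ with $\phi_i\neq0$, $m_1\ge1$ and $\omega(A^{m_1-1}p_k,p_l)\ne0$, where either $m_2=0$ or $\omega(A^{m_2-1}p_{k'},p_{l'})\ne0$ for the complementary pair. By \eqref{eq:phi} we have $it\in\Z_{\le0}$. So by Lemma \ref{lem:inv} condition (A1) holds for $m=(m_1+i)+m_2$.
\end{proof}

\begin{lem}\label{lem:upper}
If $m\in[0,n]$ is admissible, then $\dim V(I_\xi)\le\tau(n-m)$ for some $\xi$.
\end{lem}
\begin{proof}
We construct $\xi$ and $\nu=(A,p_1,\ldots,p_4)$ by dividing $[1,n]$ into blocks. On a block of size $M$, with indices renumbered $1,\ldots,M$, we take
\[
\xi_i=\xi_1-(i-1)t,\qquad A=\sum_{i=1}^{M-1}e_{i+1}\wedge e_{-i}+\vartheta\,e_1\wedge e_{-M}.
\]
Here $\vartheta\in\{0,1\}$, and $\vartheta=1$ is only allowed if $Mt\in\Z_{<0}$. The heights of the terms are $x_{i+1}-x_i$ and $x_1-x_M-Mt$. If $j\in[0,M-1]$ and $v_{kl}+jt\in\Z_{\le0}$, the block may be \emph{framed} by $(k,l,j)$. This means that we take
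\[
\xi_1=-v_k,\qquad p_k=e_1,\qquad p_l=e_{-(j+1)}.
\]
These two vectors have heights $x_1+\varepsilon_k$ and $-x_{j+1}-\varepsilon_k-(\tilde v_k+\tilde v_l+jt)$, where $\tilde v_k+\tilde v_l+jt<0$. For small $\epsilon>0$ all heights in the block are positive at the point $\eta_i=-\varepsilon_k+i\epsilon$. In an unframed block we take $\xi_1=0$ and $\eta_i=i\epsilon$.

In case (A1) we use two blocks with $\vartheta=0$, of sizes $m_1$ and $m_2$, framed by $(k,l,m_1-1)$ and $(k',l',m_2-1)$; a block of size $0$ is omitted. In case (A2) we use one block of size $m$ with $\vartheta=1$, framed by $(k,l,j)$. Unused $p_k$ are zero. In both cases the $p_k$ generate the $2m$-dimensional symplectic subspace $E'$ belonging to the framed blocks. The remaining indices form $n'=\lfloor(n-m)/r\rfloor$ unframed blocks with $M=r$, $\vartheta=1$, and $n''$ unframed blocks with $M=1$, $\vartheta=0$. So $n'+n''=\tau(n-m)$. We have $\nu\in N_\eta\subset N_w$ for some $w$, and by Remark \ref{rem:base} we may change $\xi$ so that $\nu\in N_1$.

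Let $(\mathbb S,\nu_0)$ be any degeneration of $\nu$, with $\nu_0=(A^\circ,p_1^\circ,\ldots,p_4^\circ)$. Pull $\omega$ back to $\C[z]^4$ along $(f_k)\mapsto\sum f_k(A)p_k$. The resulting form depends only on the invariants $\omega(A^jp_k,p_l)$, so $\nu_0$ gives the same form. The quotient by its radical is $E'$. Hence the $\C[z]$-module $E'$ is a subquotient of $(E^0,A^\circ)$. Since $A$ and $A^\circ$ have the same characteristic polynomial, the characteristic polynomial of $A^\circ$ on $\bigoplus_{\psi\ne0}E^\psi$ divides that of $A$ on the unframed blocks. The latter has $2n''$ zero roots and, if $r<\infty$, $2rn'$ nonzero roots; if $r=\infty$ it has no nonzero roots.

The actions of $A^\circ$ on $E^\psi$ and $E^{-\psi}$ are transposes of each other. So $A^\circ$ is singular for at most $n''$ pairs $\pm\psi$. If it is invertible on $E^\psi$, then $r<\infty$, and $\dim E^\psi\ge r$ by the grading. This happens for at most $n'$ pairs. As $\mathbb S$ acts faithfully on $E$, we get $\dim\mathbb S\le n'+n''$. Now apply Proposition \ref{prop:supp}, \eqref{eq:Omega} and Lemma \ref{lem:dim}.
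\end{proof}

\begin{rem}
Here is an example of (A2) that can be checked by hand. Let $n=2$, $t=-\frac12$ and $c=-a$, with $a,b,d$ generic. For each of the four points
\[
(\tfrac12-a,-a),\quad(\tfrac12+a,-a),\quad(-a,\tfrac12+a),\quad(-a,-\tfrac12-a)
\]
and each $i$, either $\kappa_i$ vanishes at the point or $s_i$ maps it to another of the four. So their ideal is a submodule of codimension $4$, although no $v_{kl}+t$ is an integer.
\end{rem}

\section{Orthogonality relations}\label{sec:orth}
In this section we extend the orthogonality relations to their full range of parameters, and we describe what remains of them outside that range.

\subsection{Continuation of the integral}
Let $\mathbf 1=(1,1,1,1,1)$. By \eqref{eq:Delta}, for $M\in\Z_{\ge0}$ the quotient
\[
Q_M(x;\bt)=\Delta(x;\bt+M\mathbf 1)/\Delta(x;\bt)
\]
is a polynomial in $x$ and $\bt$. It is a nonzero polynomial in $x$ for every $\bt$, and
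\begin{equation}\label{eq:shift}
\Phi_\bt(Q_Mf)=\Phi_{\bt+M\mathbf 1}(f).
\end{equation}
The nonregular parameters form a locally finite union of hyperplanes. Parameters with positive real parts are regular.

\begin{thm}\label{thm:form}
For every $f\in\cP$ the function $\bt\mapsto\Phi_\bt(f)$ extends meromorphically to $\C^5$. For $\bt\in\C^5$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\bt$ is regular;
\item all these functions are holomorphic at $\bt$;
\item $\cP$ has a nondegenerate invariant form.
\end{enumerate}
In that case $\langle f,g\rangle_\bt=\Phi_\bt(fg)$ is such a form, and it is unique up to a scalar.
\end{thm}
\begin{proof}
Let $f\in\cP_{(m)}$, and let products run over the $w\in W^0$ with $0<|w|\le m$. By Proposition \ref{prop:G} the polynomial $\prod(L-L_w)f$ is independent of $x$ for generic $\bt$. So it is a polynomial $c_f(\bt)$ in $\bt$ alone. From $L1=0$ we get $\Phi_\bt\circ L=0$, and therefore
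\[
\Phi_\bt(f)=\frac{c_f(\bt)\,\Phi_\bt(1)}{\prod(-L_w)}.
\]
This gives the continuation. Invariance and \eqref{eq:shift} persist. By \eqref{eq:Gus} the polar set of $\Phi_\bt(1)$ is exactly the set of nonregular parameters, so (ii) implies (i).

Suppose that some $\Phi_\bt(f)$ is not holomorphic at a regular point. Then it has a pole along a hyperplane $\{L_{w_1}=0\}$ that contains regular points. By \eqref{eq:Lw} only finitely many $L_w$ vanish at a given point. So, as $f$ varies, the order of the pole along this hyperplane attains a maximum $k\ge1$. Choose a regular point on the hyperplane, lying on no other hyperplane $\{L_w=0\}$, at which the functional $\Psi=L_{w_1}^k\Phi$ is nonzero. This functional is invariant, and by \eqref{eq:shift} it vanishes on $Q_M\cP$ for large $M$. The radical of $\Psi(fg)$ is then a proper nonzero submodule, contradicting Corollary \ref{cor:irr}. So (i) implies (ii).

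Let $\bt$ be regular. For large $M$ we have $\Phi_\bt(Q_M)=\Phi_{\bt+M\mathbf 1}(1)\ne0$. So the radical of $\langle\cdot,\cdot\rangle_\bt$ is a proper submodule, and it is zero by Corollary \ref{cor:irr}. Uniqueness, and the fact that (iii) implies (i), follow from Lemma \ref{lem:form} and the same corollary.
\end{proof}

The next result needs no condition on the parameters.

\begin{thm}\label{thm:socle}
Let $\bt\in\C^5$, and choose $M$ such that all entries of $\bt+M\mathbf 1$ have positive real part. Then $\cP_{\min}=\cH Q_M$ is the unique irreducible submodule of $\cP$. It has a nondegenerate invariant form, unique up to a scalar, which can be normalized so that
\[
\langle Q_Mf,g\rangle=\Phi_{\bt+M\mathbf 1}(fg),\qquad f\in\cP,\ g\in\cP_{\min}.
\]
\end{thm}
\begin{proof}
The parameter $\bt_\epsilon=\bt+\epsilon\mathbf 1$ is regular for small $\epsilon\ne0$. Let the generators $x_j,T_i$ act on $\cP[\epsilon]$ with parameter $\bt_\epsilon$, and let $\widetilde\cP$ be the $\C[\epsilon]$-span of the elements $HQ_M(\cdot\,;\bt_\epsilon)$, where $H$ is a word in the generators. Setting $\epsilon=0$ maps $\widetilde\cP$ onto $\cP_{\min}$. If $H^*$ is the reversed word and $\tilde g\in\cP[\epsilon]$, then
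\[
\langle HQ_M,\tilde g\rangle_{\bt_\epsilon}=\Phi_{\bt_\epsilon+M\mathbf 1}(H^*\tilde g).
\]
So for $\tilde f\in\widetilde\cP$ the function $\langle\tilde f,\tilde g\rangle_{\bt_\epsilon}$ is holomorphic at $\epsilon=0$, and it vanishes there if $\tilde g\in\epsilon\cP[\epsilon]$. By symmetry, for $\tilde f,\tilde g\in\widetilde\cP$ its value at $0$ depends only on their images in $\cP_{\min}$. This defines an invariant form that satisfies the stated formula. The form is nondegenerate because $\langle\cdot,\cdot\rangle_{\bt+M\mathbf 1}$ is. By Lemma \ref{lem:form} the module $\cP_{\min}$ is irreducible and the form is unique up to a scalar. Two nonzero ideals of $\cP$ have nonzero intersection, so there is no other irreducible submodule.
\end{proof}

\subsection{Bases of eigenfunctions}
The alcoves $w^{-1}\cA$, $w\in W^0$, are those in the chamber $x_1>\cdots>x_n>0$, and their walls are given by the roots $w^{-1}\alpha_i$. Up to sign, these roots are therefore exactly $\alpha_1,\ldots,\alpha_n$ and the roots $m-\beta$, with $m\ge1$ and $\beta\in\{x_k\pm x_l\ (k<l),\ 2x_k\}$. The values of $m-\beta$ at $y^0$ are
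\begin{equation}\label{eq:values}
\begin{aligned}
&m+jt,&&j\in[1,n-1],&&\text{for }\beta=x_k-x_l,\\
&m-1+\sigma+jt,&&j\in[1,2n-3],&&\text{for }\beta=x_k+x_l,\\
&m-1+\sigma+2jt,&&j\in[0,n-1],&&\text{for }\beta=2x_k.
\end{aligned}
\end{equation}

\begin{thm}\label{thm:diag}
Let $\bt\in\C^5$. The space $\cP$ has a basis of joint eigenfunctions of the $Y_j$ if and only if all of the following hold:
\begin{enumerate}[(i)]
\item $t=0$, or else $r\ge n$ and $\sigma+jt\notin\Z_{\le0}$ for $j\in[1,2n-3]$;
\item $u_0^2=u_n^2$, or $\sigma+2jt\notin\{0,-2,-4,\ldots\}$ for $j\in[0,n-1]$;
\item $t_0^2=t_n^2$, or $\sigma+2jt\notin\{-1,-3,-5,\ldots\}$ for $j\in[0,n-1]$.
\end{enumerate}
\end{thm}
\begin{proof}
For $i\in[1,n]$ the equality $\alpha_i(y^0)=0$ implies $\rho_i=0$. So by \eqref{eq:values} the three conditions together say that
\begin{equation}\label{eq:cond}
\alpha_i(wy^0)=0\ \Longrightarrow\ \rho_i=0,\qquad w\in W^0,\ i\in[0,n].
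\end{equation}
Let $f\ne0$ have weight $y$; the weights that occur are exactly the $wy^0$. If $\alpha_i(y)=0$, then by Proposition \ref{prop:G}
\[
Z_if=0,\qquad Z_iT_i'f=-2\rho_if.
\]
For $\rho_i\ne0$ this is a Jordan block of $Z_i$, so \eqref{eq:cond} is necessary. For $\rho_i=0$ it shows that $T_i'f$ again has weight $y$, because $T_i'$ commutes with the $s_i$-invariant linear forms in $-Y$. If $\alpha_i(y)\ne0$, then $S_if$ has weight $s_iy$ and lies in $2\alpha_i(y)T_i'f+\C f$. Hence under \eqref{eq:cond} the span of the joint eigenfunctions is stable under all $T_i'$ and $Y_j$. It is a submodule containing $1$, so it equals $\cP$.
\end{proof}

For example, there is no such basis at a generic point of the hyperplane $\sigma=0$, but there is one at a generic point of its subspace $a+c=b+d=0$.

\subsection{Quadratic norms}
We write $q_\alpha=q_i$ for $\alpha\in W\alpha_i$.

\begin{thm}\label{thm:orth}
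For $\bt\in\C^5$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\cP$ has a nondegenerate invariant form and a basis of joint eigenfunctions of the $Y_j$;
\item $r>n$, condition \eqref{R2} holds, and $\sigma+jt\notin\Z_{\le0}$ for $j\in[0,2n-2]$.
\end{enumerate}
In that case the nonsymmetric Wilson polynomials $P_w$, $w\in W^0$, are an orthogonal basis of $\cP$ for $\langle\cdot,\cdot\rangle_\bt$, and
\begin{equation}\label{eq:norm}
\langle P_w,P_w\rangle_\bt=\Phi_\bt(1)\prod_{\alpha\in\cR^+\cap w^{-1}\cR^-}\big(-q_\alpha(\alpha(y^0))\big)\neq0.
\end{equation}
\end{thm}
\begin{proof}
Assume (i). Then $\bt$ is regular by Theorem \ref{thm:form}, and $r\ne1$ by Theorem \ref{thm:diag}, so $r>n$. Let $j\in[0,n-1]$ and $M\in\Z_{\ge0}$. If $\sigma+2jt=-2M$, then $u_0=\pm u_n$ by Theorem \ref{thm:diag}. So $\sigma$ equals $2v_{14}$ or $2v_{13}$, which contradicts \eqref{R2}. If $\sigma+2jt=-2M-1$, then $t_0=\pm t_n$. For $t_0=t_n$ we get $v_{12}+jt=-M$, and for $t_0=-t_n$ we get $jt=-M-1$. Both are excluded. Odd multiples of $t$ are covered by Theorem \ref{thm:diag}(i) if $t\ne0$, and by the case $j=0$ if $t=0$. This proves (ii).

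Assume (ii), so that $\bt$ is regular. For generic parameters the $P_w$ have distinct weights and are therefore orthogonal. By continuity they are orthogonal at $\bt$. The equality in \eqref{eq:norm} follows, as in \cite{G}, by applying $\langle S_if,S_if\rangle_\bt=-\langle f,q_i(Z_i)f\rangle_\bt$ along a reduced expression of $w$.

We have $\Phi_\bt(1)\ne0$ by \eqref{eq:Gus}. The roots in the product are of the form $m-\beta$ as in \eqref{eq:values}. For the first two lines of \eqref{eq:values} the linear factors of $q_\alpha(\alpha(y^0))$ are $m+(j\pm1)t$ and $m-1+\sigma+(j\pm1)t$. For the third line with $m=2M+2$, $M\ge0$, they are
\[
M+1+jt,\qquad M+\sigma+jt,\qquad M+v_{12}+jt,\qquad M+v_{34}+jt,
\]
and with $m=2M+1$ they are $M+v_{kl}+jt$ for $k\le2<l$. By (ii) none of these vanishes. So the $P_w$ are linearly independent, and by counting dimensions those with $|w|\le m$ span $\cP_{(m)}$ for every $m$.
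\end{proof}

\subsection{Discrete orthogonality}
We call a functional on $\cP$ \emph{finitely supported} if it vanishes on an ideal of finite codimension, that is, if it is a finite combination of values of partial derivatives. Any invariant functional $\Psi$ gives orthogonality relations $\Psi(P_wP_{w'})=0$ for $wy^0\ne w'y^0$.

\begin{thm}\label{thm:discrete}
There is a nonzero finitely supported invariant functional on $\cP$ if and only if $n$ is admissible.
\end{thm}
\begin{proof}
If $\Psi$ is such a functional, the radical of $\Psi(fg)$ is a proper submodule of finite codimension. So $n$ is admissible by Corollary \ref{cor:irr}.

Conversely, let $n$ be admissible. By Lemma \ref{lem:upper} there is a $\xi$ for which $\Omega$ is finite. Using Remark \ref{rem:base} we replace $\xi$ by a suitable point of $\Omega$, so that $\mathcal O=GN_1$ is maximal among the sets $GN_w$. This does not enlarge $\Omega$. Now every $GN_\eta$ that contains the irreducible variety $\mathcal O$ is equal to it.

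Take a general $\nu\in\mathcal O$, and let $\cB_y,\cB_y^i\subset\cB$ be the fibres over $\nu$ of $\cN_y\to N$ and $\cN_y^i\to N$. Then $\cB_y$ is nonempty exactly for $y\in\Omega$. By generic smoothness, each nonempty fibre is smooth, of dimension $\dim\cN_y-\dim\mathcal O$ and $\dim\cN_y^i-\dim\mathcal O$ respectively. Moreover, $\cB_y^i$ is the zero scheme of the section of $\cN_y/\cN_y^i$ on $\cB_y$ defined by $\nu$. So Lemma \ref{lem:wall} gives
\begin{equation}\label{eq:cut}
\theta_y(\kappa^0_{i,y})\cap[\cB_y]=[\cB_y^i].
\end{equation}

From the poles of the Gamma functions in \eqref{eq:Delta} we see that
\[
\Delta_y=\Delta\prod_{\alpha\in\cR^+}\kappa^0_{\alpha,y}\prod_{\alpha\in\cR^+,\ \alpha(y)=0}\alpha^{-1}
\]
is holomorphic and nonzero at $y$; only finitely many factors differ from $1$. We define
\[
\Psi(f)=\sum_{y\in W\xi}\int_{\cB_y}\theta_y(\Delta_yf).
\]
This functional is finitely supported. It is nonzero, since $\theta_y$ is onto and the jets of $f$ at the points of $\Omega$ can be prescribed independently.

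Fix $i$. Put $F_y=\Delta_y\kappa'_{i,y}/\alpha_i$ if $\alpha_i(y)\ne0$, and $F_y=\Delta_y\kappa'_{i,y}$ otherwise. Since $\kappa_i\Delta/\alpha_i$ is $s_i$-invariant and $s_i$ permutes $\cR^+\setminus\{\alpha_i\}$, we have $s_iF_y=F_{s_iy}$. If $\alpha_i(y)\ne0$, then by \eqref{eq:cut} the contribution of $y$ to $\Psi(D_if)$ is
\[
\int_{\cB_y^i}\theta_y\big(F_y(f-s_if)\big).
\]
By Lemma \ref{lem:wall}(a) it cancels the contribution of $s_iy$. If $\alpha_i(y)=0$, the contribution is $\int_{\cB_y^i}\theta_y(F_y\partial_if)$. The germ $F_y\partial_if$ is $s_i$-invariant, so $\pi_*\theta_y(F_y\partial_if)=0$ by Lemma \ref{lem:wall}(b). Since $\cB_y^i$ is a union of fibres of $\pi$, the integral vanishes. Hence $\Psi\circ D_i=0$.
\end{proof}

\section{The double affine Hecke algebra of type $(C_n^\vee,C_n)$}\label{sec:q}
In this section we show that Theorem \ref{thm:main} also holds before degeneration. Let $q,a,b,c,d,t\in\C^*$, where $q$ is not a root of unity, and fix $q^{1/2}$. For $h=m+\sum m_jx_j$ with $m\in\frac12\Z$, $m_j\in\Z$, write $z^h=q^m\prod z_j^{m_j}$. The group $W$ acts on $(\C^*)^n$ by $(wz)^h=z^{w^{-1}h}$. In the polynomial representation of Sahi's algebra \cite{N}, \cite{S} on $\C[z_1^{\pm1},\ldots,z_n^{\pm1}]$, the generator $T_i$ acts as a constant plus a nonzero multiple of $D_i=\kappa_i(1-z^{\alpha_i})^{-1}(1-s_i)$, where now
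\[
\kappa_0=(1-c/z_1)(1-d/z_1),\qquad\kappa_i=1-tz_i/z_{i+1},\qquad\kappa_n=(1-az_n)(1-bz_n).
\]
So the submodules are the ideals that are stable under all $D_i$. Put $v_{12}=qab$ and $v_{kl}=v_kv_l$ for the other pairs. We define $r$, $\tau$, regularity and admissibility as before, replacing the conditions $jt\in\Z_{<0}$ and $v_{kl}+jt\in\Z_{\le0}$ by
\[
t^j\in q^{\Z_{<0}}\qquad\text{and}\qquad v_{kl}t^j\in q^{\Z_{\le0}}.
\]

\begin{thm}\label{thm:q}
Theorem \ref{thm:main} and Corollary \ref{cor:irr} hold for the polynomial representation of Sahi's algebra, with zero sets taken in $(\C^*)^n$.
\end{thm}
\begin{proof}
We go through the places in section \ref{sec:quot} where the additive structure is used.

\emph{The model.} For $\xi\in(\C^*)^n$ we put $\xi_{-i}=\xi_i^{-1}$ and grade $E$ by $\C^*/q^\Z$, with $A$ of degree $t^{-1}$ and $p_k$ of degree $v_k^{-1}$. The condition $\alpha(y)=0$ becomes $y^\alpha=1$. With $\tilde v_k=q^{-\varepsilon_k}v_k$, the normalization \eqref{eq:height} becomes $t\xi^h=1$, respectively $\tilde v_k\xi^h=1$, where the constant term of $h$ is required to lie in $\Z$, respectively $\varepsilon_k+\Z$. Since $q$ is not a root of unity, this determines $h$, and $W_\xi$ is again the Weyl group of the connected group $G$. The heights are still real affine functions, so $N_\eta$, $G_\eta$ and $\cN_y$ are defined as before.

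\emph{Lemma \ref{lem:wall} and Proposition \ref{prop:supp}.} We set $\theta_y(z^h)=y^h\exp c_1(G\times^{B_w}\C_{\overline{wh}})$. In the local coordinates $z_j=y_j\mathrm e^{x_j}$, a factor of $\kappa_i$ that vanishes at $y$ is $1-\mathrm e^{\bar\alpha_i}$ or $1-\mathrm e^{\bar\alpha_i/2}$. If $y^{\alpha_i}=1$, then $s_i$ acts linearly in these coordinates, and $1-z^{\alpha_i}=1-\mathrm e^{\bar\alpha_i}$. So the formulas for the top Chern class and for $\pi^*\pi_*$, and hence \eqref{eq:K}, hold up to multiplication by germs that are invertible at $y$. Such germs are absorbed in Step 2 in the same way as $\kappa'_{i,y}$, and we use $\kappa_is_i=\kappa_i-(1-z^{\alpha_i})D_i$. The other steps are unchanged.

\emph{Lemma \ref{lem:dim}.} The point $\xi-\lambda$ becomes $q^{-\lambda}\xi$. The lattice points of a translate of a rational subspace give points in one coset of the corresponding subtorus. The lattice points of a rational cone spanning that subspace give a Zariski dense subset of a coset, because $q$ is not a root of unity.

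\emph{The remaining lemmas.} In Lemma \ref{lem:inv}, evaluation at $\xi$ gives $t^jq^{h_0}=1$, respectively $\tilde v_k\tilde v_lt^jq^{h_0}=1$, with $h_0>0$ in the same coset as before. If $r$ is finite, it is the order of $t$ in $\C^*/q^\Z$. In Lemma \ref{lem:upper} we take $\xi_i=t^{1-i}\xi_1$, with $\xi_1=v_k^{-1}$ in a framed block and $\xi_1=1$ otherwise. The positive constants $-Mt$ and $-(\tilde v_k+\tilde v_l+jt)$ in the heights are replaced by the positive exponents $h_0$ with $t^Mq^{h_0}=1$ and $\tilde v_k\tilde v_lt^jq^{h_0}=1$. The linear algebra uses nothing else about the grading group.
\end{proof}

\end{document}
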